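# A direct proof of the fibrational characterisation of (SH) + (NH)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cigoli, Gray and Van der Linden proved that a semi-abelian category satisfies both *Smith is Huq* (SH) and *normality of Higgins commutators* (NH) if and only if the change-of-base functors of its fibration of points preserve Huq commutators of normal subobjects. We give a short proof of their theorem, with all six of its equivalent conditions. One direction is an explicit formula. The other applies the hypothesis to a single point, the equivalence relation determined by the join of two normal subobjects. No earlier characterisation of (SH) or of (NH) is used.

## 1. Introduction

Let $F$ be a change-of-base functor of the fibration of points, and write $[U,V]_Y$ for the Huq commutator. Definitions are recalled in Section 2. With $U,V,N$ ranging over the **normal** subobjects of an arbitrary object $Y$, we say that $F$

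- *preserves commutators* if $F([U,V]_Y)=[FU,FV]_{FY}$;
- *reflects commutators* if $FN=[FU,FV]_{FY}$ implies $N=[U,V]_Y$.

**Theorem** ([CGV, Theorem 6.5]). *For a semi-abelian category $\mathcal C$, the following are equivalent:*

- (i) *$\mathcal C$ satisfies (SH) and (NH);*
- (ii) *$\mathcal C$ satisfies (NH), and all kernel functors $\operatorname{Ker}\colon \mathrm{Pt}_Z(\mathcal C)\to\mathcal C$ reflect commutators;*
- (iii) *all kernel functors preserve commutators;*
- (iv) *$\mathcal C$ satisfies (NH), and all change-of-base functors $f^*\colon \mathrm{Pt}_Z(\mathcal C)\to \mathrm{Pt}_W(\mathcal C)$ reflect commutators;*
- (v) *all change-of-base functors preserve commutators;*
- (vi) *every $\mathrm{Pt}_Z(\mathcal C)$ satisfies (SH) and (NH).*

### The known proof

The only proof I know of is the original one. Later work such as [SV] quotes the equivalence of (i) and (iii) from it. That proof translates (SH) and (NH) separately into properties of kernel functors, and then combines the translations. It uses:

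1. the theorem of Bourn, Martins-Ferreira and Van der Linden that (SH) holds if and only if change of base reflects commutation of normal subobjects ([BMV, Theorem 2.1]; see also [MV2]);
2. an eight-condition characterisation of (NH) [CGV, Theorem 2.8], which rests on a reduction to protosplit monomorphisms and a lifting lemma for split extensions [CGV, Lemmas 2.5 and 2.6];
3. two lemmas on conservative functors and classes of cospans closed under images, which pass from reflection of commutation to reflection, and then preservation, of commutators [CGV, Lemmas 6.3 and 6.4].

### What is new

The contribution of this note is a proof that needs none of these three steps. It treats the two conditions together.

- For (i) ⇒ (iii), (NH) allows us to divide by the Higgins commutator, and (SH) gives a connector on the quotient. One formula then gives the required inclusion (Proposition 2).
- For the converse, one point attached to a pair of normal subobjects detects both conditions (Proposition 3).

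The remaining implications are formal. Only the textbook facts (F1)–(F4) below are assumed, and none of them mentions (SH) or (NH).

Several of the individual devices are known. Connectors are due to Bourn and Gran [BG], and their relation to commutation in the fibres is the subject of [BMV]. The morphism $\widehat h$ of Section 2 appears in [MV2, Proposition 3.1]. Joins and kernel pairs are used as separate reductions in [CGV, Theorem 2.8] and [MV2, Theorem 1.1]. Lemma 1 is essentially [MM, Proposition 5.7], and we reprove it. The formal argument for (vi) is that of [CGV].

## 2. Background

Throughout, $\mathcal C$ is semi-abelian [JMT]. We write $K\lhd A$ when the subobject $K$ is normal, that is, a kernel. Elements are generalised elements. We use them only to describe finite limits and morphisms between them, which is justified by the Yoneda lemma.

### Definitions

Morphisms $k\colon K\to A$ and $l\colon L\to A$ *commute* if there is a *cooperator* $\varphi\colon K\times L\to A$ with $\varphi\langle1,0\rangle=k$ and $\varphi\langle0,1\rangle=l$. For subobjects $K,L\le A$, a morphism $h\colon A\to B$ *makes $K$ and $L$ commute* if its restrictions to $K$ and $L$ commute.

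The *Huq commutator* $[K,L]_A$ is the least $N\lhd A$ such that the images of $K$ and $L$ in $A/N$ commute. The *Higgins commutator* $[K,L]$ is the image of
$$K\diamond L=\ker(K+L\to K\times L)$$
under $K+L\to A$. Being an image, it does not change when $A$ is embedded in a larger object.

For $K\lhd A$, let $E_K$ be the kernel pair of $A\to A/K$, and write $a\equiv_K b$ for $(a,b)\in E_K$. Every equivalence relation on $A$ has this form. The relations $E_K$ and $E_L$ commute in the sense of Smith if they have a *connector* [BG; BB, §2.6]. This is a morphism
$$m\colon\{(a,b,c)\mid a\equiv_K b\equiv_L c\}\to A,\qquad m(a,b,b)=a,\quad m(b,b,c)=c.$$

The two conditions in the theorem are as follows [MV1, CGV].

- **(SH)** If $K,L\lhd A$ commute, then $E_K$ and $E_L$ have a connector.
- **(NH)** If $K,L\lhd A$, then $[K,L]\lhd A$.

### Standard facts

We use the following properties of semi-abelian categories; see [BB].

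- **(F1)** Every regular epimorphism is the cokernel of its kernel. Hence the kernel pair of any morphism $g$ is $E_{\ker g}$.
- **(F2)** The image of a normal subobject under a regular epimorphism is normal. The join of two normal subobjects is normal.
- **(F3)** The canonical morphism $K+L\to K\times L$ is a regular epimorphism. Two morphisms commute if and only if their images do.
- **(F4)** Each category $\mathrm{Pt}_Z(\mathcal C)$ is semi-abelian. Change-of-base functors preserve finite limits and reflect isomorphisms.

**Lemma 1.** *Let $K,L\le A$. For any $h\colon A\to B$,*
$$h\text{ makes }K\text{ and }L\text{ commute}\iff [K,L]\le\ker h\iff [K,L]_A\le\ker h.$$
*Moreover $[K,L]\le[K,L]_A$, with equality if $A=K\vee L$.*

*Proof.* By (F1) and (F3), $K+L\to K\times L$ is the cokernel of $K\diamond L$. So the composite $K+L\to A\to B$ factors through $K\times L$ exactly when $h$ kills $[K,L]$. This is the first equivalence. Applied to the quotients of $A$, and combined with (F3), it shows that $[K,L]_A$ is the least normal subobject containing $[K,L]$. This gives the second equivalence and the inequality. If $A=K\vee L$, then $K+L\to A$ is a regular epimorphism, so $[K,L]$ is already normal by (F2). ∎

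### Points

A *point* over $Z$ is an object $Y$ with morphisms $p\colon Y\to Z$ and $s\colon Z\to Y$ such that $ps=1_Z$. Points over $Z$, with the morphisms that respect $p$ and $s$, form the category $\mathrm{Pt}_Z(\mathcal C)$. Its zero object is $Z$. The product of two subpoints $U,V\le Y$ is $U\times_ZV$, with injections $u\mapsto(u,spu)$ and $v\mapsto(spv,v)$. Commutators of subpoints are always computed in $\mathrm{Pt}_Z(\mathcal C)$.

The functor $f^*$ is pullback along $f\colon W\to Z$. The case $W=0$ is the kernel functor, $\operatorname{Ker}Y=\ker p$. We record three immediate observations.

**(P1)** *If $U$ is a normal subpoint of $Y$, then $K=\operatorname{Ker}U$ is normal in the object $Y$ of $\mathcal C$, and $u\equiv_K spu$ for all $u\in U$.*

Indeed, $U$ is the kernel in $\mathrm{Pt}_Z(\mathcal C)$ of some $g\colon (Y,p,s)\to (Y',p',s')$. Since $s'=gs$, this says that $U=\{y\mid gy=gspy\}$. Hence $K=\ker p\wedge\ker g$, with kernels taken in $\mathcal C$. As $p=p'g$, we get $K=\ker g$. Now use (F1).

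**(P2)** *Any morphism $h\colon Y\to Q$ of $\mathcal C$ gives a morphism of points*
$$\widehat h=\langle p,h\rangle\colon (Y,p,s)\to (Z\times Q,\ \pi_1,\ \langle 1,hs\rangle),$$
*whose kernel in $\mathrm{Pt}_Z(\mathcal C)$ is $\{y\mid hy=hspy\}$.*

**(P3)** *Each $f^*$ is injective on the subobjects of a given point.*

Indeed, if $f^*U=f^*V$, then $f^*$ inverts the inclusions of $U\wedge V$ into $U$ and into $V$. So $U=V$ by (F4).

## 3. The proof

**Proposition 2.** *If (SH) and (NH) hold, then kernel functors preserve commutators.*

*Proof.* Let $U,V$ be normal subpoints of a point $(Y,p,s)$ over $Z$. Put
$$X=\operatorname{Ker}Y,\qquad K=\operatorname{Ker}U,\qquad L=\operatorname{Ker}V,\qquad D=[U,V]_Y.$$
The quotient $Y\to Y/D$ in $\mathrm{Pt}_Z(\mathcal C)$ makes $U$ and $V$ commute. Since $\operatorname{Ker}$ preserves finite limits, it sends this quotient to a morphism that has kernel $\operatorname{Ker}D$ and makes $K$ and $L$ commute. By Lemma 1,
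$$[K,L]\le[K,L]_X\le\operatorname{Ker}D.$$
It remains to prove that $\operatorname{Ker}D\le[K,L]$.

By (P1), $K$ and $L$ are normal in $Y$. By (NH), $[K,L]$ is therefore the kernel of a regular epimorphism $q\colon Y\to Q$ in $\mathcal C$. The images $qK$ and $qL$ are normal by (F2), and they commute by Lemma 1 and (F3). So (SH) gives a connector $m$ for $E_{qK}$ and $E_{qL}$.

Let $(u,v)\in U\times_ZV$, and put $z=pu=pv$. By (P1) we have $u\equiv_K sz\equiv_L v$, and hence $qu\equiv_{qK}qsz\equiv_{qL}qv$. We may thus define
$$\varphi\colon U\times_ZV\to Z\times Q,\qquad \varphi(u,v)=\bigl(z,\ m(qu,\,qsz,\,qv)\bigr).$$
This is a morphism over $Z$, and the connector identities give
$$\varphi(u,spu)=\widehat q(u),\qquad \varphi(spv,v)=\widehat q(v).$$
In particular $\varphi$ preserves the sections, so it is a cooperator in $\mathrm{Pt}_Z(\mathcal C)$. Thus $\widehat q$ makes $U$ and $V$ commute. By Lemma 1 and (P2), $qy=qspy$ for all $y\in D$. For $y\in\operatorname{Ker}D$ this reads $qy=0$. Hence $\operatorname{Ker}D\le\ker q=[K,L]$. ∎

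For the converse, let $K,L\lhd A$. Their join $M=K\vee L$ is normal by (F2). Regard
$$R=E_K,\qquad S=E_L,\qquad T=E_M$$
as points over $A$, using the first projection and the diagonal. Then $R,S\le T$. Since $\operatorname{Ker}T=\{(0,b)\mid b\in M\}$, the second projection $\pi_2\colon T\to A$ identifies $\operatorname{Ker}T$ with $M$. It likewise identifies $\operatorname{Ker}R$ with $K$ and $\operatorname{Ker}S$ with $L$. In this way we view subobjects of $\operatorname{Ker}T$ as subobjects of $A$.

**Proposition 3.** *In any semi-abelian category, $R$ and $S$ are normal subpoints of $T$, and:*

- (a) *$[\operatorname{Ker}R,\operatorname{Ker}S]_{\operatorname{Ker}T}$ is the Higgins commutator $[K,L]$;*
- (b) *$\operatorname{Ker}([R,S]_T)$ is normal in $A$;*
- (c) *if $[R,S]_T=0$, then $E_K$ and $E_L$ have a connector.*

*Proof.* Let $h$ be the composite of $\pi_2\colon T\to A$ with $A\to A/K$. By (P2), the kernel of $\widehat h$ is $\{(a,b)\in T\mid b\equiv_K a\}=R$. So $R$ is normal in $T$, and likewise so is $S$.

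(a) This commutator is $[K,L]_{K\vee L}$, which equals $[K,L]$ by Lemma 1.

(b) By (P1), $\operatorname{Ker}([R,S]_T)$ is normal in the object $T$. By (F2), its image under the split epimorphism $\pi_2$ is normal in $A$.

(c) Let $\varphi\colon R\times_AS\to T$ be the cooperator of $R$ and $S$, and put
$$m(a,b,c)=\pi_2\,\varphi\bigl((b,a),(b,c)\bigr).$$
Then $m(a,b,b)=\pi_2(b,a)=a$ and $m(b,b,c)=\pi_2(b,c)=c$. ∎

**Proof of the Theorem.**

*(i) ⇒ (iii).* This is Proposition 2.

*(iii) ⇒ (v).* Let $U,V$ be normal subpoints of $Y$, so that $f^*U,f^*V$ are normal in $f^*Y$. We have $\operatorname{Ker}\circ f^*\cong\operatorname{Ker}$. So by (iii), the kernel functor sends both $f^*([U,V]_Y)$ and $[f^*U,f^*V]_{f^*Y}$ to $[\operatorname{Ker}U,\operatorname{Ker}V]_{\operatorname{Ker}Y}$. They are equal by (P3).

*(v) ⇒ (iv).* By (P3), preservation of commutators implies reflection. For (NH), let $K,L\lhd A$. Preservation and Proposition 3(a) give $[K,L]=\operatorname{Ker}([R,S]_T)$. This is normal in $A$ by Proposition 3(b).

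*(iv) ⇒ (ii).* Kernel functors are change-of-base functors.

*(ii) ⇒ (i).* Suppose that $K,L\lhd A$ commute, so that $[K,L]=0$. By Proposition 3(a),
$$[\operatorname{Ker}R,\operatorname{Ker}S]_{\operatorname{Ker}T}=0=\operatorname{Ker}0.$$
Reflection gives $[R,S]_T=0$, and Proposition 3(c) gives a connector. So (SH) holds.

Conditions (i)–(v) are therefore equivalent in every semi-abelian category.

*(v) ⇒ (vi).* Let $(Y,p,s)$ be an object of $\mathrm{Pt}_Z(\mathcal C)$. A point over it in $\mathrm{Pt}_Z(\mathcal C)$ is the same thing as a point $(P,r,t)$ over $Y$ in $\mathcal C$, because the structure of $P$ over $Z$ must be $(pr,ts)$. Its kernel is the pullback of $r$ along $s$. So the kernel functors of $\mathrm{Pt}_Z(\mathcal C)$ are the functors $s^*\colon\mathrm{Pt}_Y(\mathcal C)\to\mathrm{Pt}_Z(\mathcal C)$, which preserve commutators by (v). Now apply (iii) ⇒ (i) to the semi-abelian category $\mathrm{Pt}_Z(\mathcal C)$.

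*(vi) ⇒ (i).* Take $Z=0$. ∎

**Remark.** The proof shows that (iii) need only be checked on the pairs $E_K,E_L\le E_{K\vee L}$. Preservation for such a pair says that $\operatorname{Ker}([R,S]_T)=[K,L]$. This gives (NH) for $K,L$ by Proposition 3(b), and (SH) for $K,L$ by (P3) and Proposition 3(c).
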